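\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\Cand}{\texttt{Candidates}}
\newcommand{\Walk}{\texttt{Walk}}

\title{Finding monotone patterns in hypergrids\\ with almost logarithmically many queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $f\colon[n]^d\to\R$ is $\eps$-far from every function that has no chain of $k$ points with increasing values. We show that, for all fixed $k$, $d$ and $\eps$, such a chain can be found with $(\log n)^{1+o(1)}$ adaptive queries. The exponent $1$ is optimal. Beyond the line and monotonicity testing, a polylogarithmic bound was known for $k=3$ and $d=2$, by work of Chandramouleeswaran, Newman, Pelleg and Varma (2025). Our algorithm tolerates erasures, so it also reduces the adaptive complexity of erasure-resilient monotonicity testing from $(\log n)^{O(d)}$ to $(\log n)^{1+o(1)}$ in every fixed dimension. Adaptivity is necessary: non-adaptive testers with one-sided error need $(\log n)^{\lceil d/2\rceil\lfloor\log_2(k-1)\rfloor-o(1)}$ queries.
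\end{abstract}

\section{Introduction}

Order the hypergrid $[n]^d$ by writing $x\preceq y$ when $x_c\le y_c$ in every coordinate $c$. A \emph{$k$-pattern} of a function $f\colon[n]^d\to\R$ is a chain $x^1\preceq\dots\preceq x^k$ with $f(x^1)<\dots<f(x^k)$. A function without one is \emph{$(12\dots k)$-free}, and $f$ is \emph{$\eps$-far} from this property if at least $\eps n^d$ of its values must be changed to obtain it. Testing the property with one-sided error amounts to the following search problem.
\begin{quote}\itshape
Given query access to $f\colon[n]^d\to\R$ that is $\eps$-far from $(12\dots k)$-free, query all the points of some $k$-pattern with probability at least $9/10$.
\end{quote}

Two boundary cases are well understood. For $k=2$ this is monotonicity testing, and $O(d\log n/\eps)$ queries suffice \cite{CS13}. For $d=1$ the problem was introduced by Newman, Rabinovich, Rajendraprasad and Sohler \cite{NRRS19}. Ben-Eliezer, Canonne, Letzter and Waingarten \cite{BCLW19} determined its non-adaptive complexity to be $\Theta((\log n)^{\lfloor\log_2k\rfloor})$, and Ben-Eliezer, Letzter and Waingarten \cite{BLW22} determined its adaptive complexity to be $\Theta(\log n)$.

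When $k\ge3$ and $d\ge2$, the usual reduction to axis-parallel lines fails. For example, give the four quadrants of $[n]^2$ the values $1,2,2,3$, with $1$ at the bottom left and $3$ at the top right. This function is $1/4$-far from $(123)$-free, but no row or column contains a $3$-pattern. Chandramouleeswaran, Newman, Pelleg and Varma \cite{CNPV25} began the study of this regime and gave a polylogarithmic non-adaptive tester for $k=3$ and $d=2$. To our knowledge, no polylogarithmic bound was known for general $k$ and $d$.

We determine the exponent of $\log n$ in the adaptive complexity for all $k$ and $d$. It is always $1$.

\begin{theorem}\label{thm:adaptive}
Fix $k\ge2$, $d\ge1$ and $\gamma>0$. There is an adaptive algorithm that makes $\poly(1/\eps)\cdot(\log n)^{1+\gamma}$ queries and, with probability at least $9/10$, finds a $k$-pattern in any $f\colon[n]^d\to\R$ that is $\eps$-far from $(12\dots k)$-free. For fixed $\eps$, the number of queries can be taken to be
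\[
\log n\cdot 2^{O(\sqrt{\log\log n\,\cdot\,\log\log\log n})}.
\]
Both bounds remain valid if an arbitrary set of values of $f$ is erased, provided that $\eps n^d$ of the remaining values must be changed.
\end{theorem}

The $\Omega(\log n)$ lower bound for the line \cite{F04,NRRS19} (see also \cite{BLW22}) carries over to $[n]^d$ through functions of one coordinate. So Theorem~\ref{thm:adaptive} is tight up to a factor $(\log n)^{o(1)}$. We do not know whether that factor can be removed.

Our second result shows that without adaptivity the complexity is still polylogarithmic, but the exponent must grow with the dimension as soon as $k\ge3$.

\begin{theorem}\label{thm:nonadaptive}
Fix $k\ge3$ and $d\ge1$. The search problem can be solved with $\poly(1/\eps)\cdot(\log n)^{d(k-1)}$ non-adaptive queries. For $\eps=k^{-3d}$, every non-adaptive algorithm for it makes
\[
\Omega\Big((\log n/\log\log n)^{\lceil d/2\rceil\lfloor\log_2(k-1)\rfloor}\Big)
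\]
queries, even when nothing is erased.
\end{theorem}

\subsection{Related work}

Monotonicity testing on the line and the hypergrid goes back to \cite{EKKRV00,DGLRRS99}. Dixit, Raskhodnikova, Thakurta and Varma \cite{DRTV18} introduced testing with erasures, and their hypergrid tester allows an $O(\eps/d)$ fraction of erased points. The tester of \cite{CNPV25} allows any fraction $\alpha<1$ and makes $(\log n)^{O(d)}/(\eps(1-\alpha))$ queries, where distance is measured relative to the non-erased points. The case $k=2$ of Theorem~\ref{thm:adaptive} gives $\poly(1/(\eps(1-\alpha)))\cdot(\log n)^{1+\gamma}$ adaptive queries for that problem, for fixed $d$.

Non-monotone patterns behave differently. On the line they need polynomially many non-adaptive queries \cite{NRRS19,BC18}, while $n^{o(1)}$ adaptive queries suffice \cite{NV24}. On $[n]^2$, polynomial lower bounds hold even with adaptivity \cite{CNPV25}.

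\subsection{Our techniques: Upper bound}

We build on the dichotomy of \cite{BCLW19}. There, if the patterns around a position are spread over many distance scales, then one point from each scale already gives a monotone subsequence. This is called a \emph{growing suffix}. Otherwise only a few scales matter, and the analysis can recurse without losing a factor $\log n$ in density.

In $[n]^d$ a scale is a vector $s$, describing a box with sides $2^{s_1},\dots,2^{s_d}$. There are about $(\log n)^d$ scales, which is too many to inspect. Moreover, points taken from incomparable scales need not form a chain. We overcome both problems by letting the values of $f$ select a totally ordered family of scales.

\paragraph{A chain of scales.}
If axis-parallel lines contain many $k$-patterns, we use the one-dimensional algorithm. Otherwise, after discarding a few points, every line splits into boundedly many non-increasing sequences. Given a point $x$ and a threshold $\theta<f(x)$, consider how far the sequence through $x$ runs in each direction before it falls to $\theta$. These $d$ distances can be estimated by sampling, and they define a scale $G(\theta)$. Lowering $\theta$ can only increase them. Hence the scales $G(\theta)$ form a chain, which has $O(d\log n)$ elements.

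\paragraph{Fixed points form a growing suffix.}
For each $s$ in the chain, we query one point $y(s)\preceq x$ at scale $s$. We keep it only if its value reproduces its scale, that is, if $G(f(y(s)))=s$. Among the kept points, a more distant one must have a smaller value. They therefore form a growing suffix, read backwards from $x$. If at least $k-1$ points are kept, we have a $k$-pattern. Otherwise there are fewer than $k$ candidates for the predecessor of $x$, and we continue from a random one.

\paragraph{Fixed points suffice.}
The main work is to show that this severe restriction loses little. We prove that, for \emph{any} two sets $A,A'$ joined by many disjoint increasing pairs, some point of $A'$ has a reasonable chance of keeping a point of $A$.

We start with a box in which increasing pairs from $A$ to $A'$ are dense. If many of these pairs are much closer in some direction than their values allow, we stretch the box in that direction. Each stretch loses a constant factor in density, so we cannot afford $\log n$ of them. Instead, each stretch rounds a coordinate of the scale up to a multiple of a higher power of $b\approx(\log n)^{1/r}$. The process ends within $dr$ steps, and the algorithm guesses the remaining rounding error at a cost of about $b^d$.

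The stretching uses sets that are dense around a point at all scales. This device is familiar from \cite{EKKRV00} and from the robust structural theorem of \cite{BLW22}.

\subsection{Our techniques: Lower bound}

The hard inputs of \cite{BCLW19} are obtained from a decreasing function by flipping $h$ hidden bits of its argument. We hide $h$ bits in each coordinate, and let a point take part only if its $d$ coordinates agree on them. A pattern must then branch in all $d$ coordinates at each of $h$ levels. In place of the profile count of \cite{BCLW19}, we use heavy and light edges, as in \cite{ST83}, to show that a single query has to anticipate at least half of the hidden positions.

\subsection{Organization}

Section~\ref{sec:structure} proves the structural dichotomy, Theorem~\ref{thm:structure}. Section~\ref{sec:algorithm} derives both upper bounds from it. Section~\ref{sec:lower} proves the lower bound and can be read separately.

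\subsection{Notation and Preliminaries}

Logarithms are to base $2$. We take $[n]=\{0,\dots,n-1\}$ with $n\ge2$, and set $N=n^d$ and $L=\lceil\log n\rceil$. Implicit constants may depend on $k$ and $d$. The polynomial in Theorem~\ref{thm:adaptive} may also depend on $\gamma$.

An erased point has the value $\bot$, as does every point of $\mathbb Z^d\setminus[n]^d$. All inequalities involving $\bot$ are false. An \emph{increasing pair} is a $2$-pattern. Patterns are \emph{disjoint} if they share no point. A \emph{$c$-line} is a line of the grid parallel to the unit vector $e_c$. A \emph{scale} is a vector $s\in\{0,\dots,L\}^d$, and a \emph{box of scale $s$} is a translate in $\mathbb Z^d$ of $B_s=\prod_c[2^{s_c}]$.

The next observation is standard; compare \cite{NV24}.

\begin{observation}\label{obs:disjoint}
If $f$ is $\eps$-far from $(12\dots k)$-free, then it has at least $\eps N/k$ disjoint $k$-patterns.
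\end{observation}

\begin{proof}
Erase the points of a maximal disjoint family of $k$-patterns. It suffices to extend the remaining function to the whole grid without creating a $k$-pattern, and we do so one point $x$ at a time.

If no point below $x$ has a value, give $x$ a value larger than all others. Then $x$ lies in no increasing pair. Otherwise give $x$ the smallest value found below it, attained at $z$, say. Then $x$ can only be the first point of a pattern, and replacing it by $z$ would give a pattern that existed before.
\end{proof}

The same extension shows that a tester with one-sided error cannot reject until it has queried a $k$-pattern. We use the following two results about the line.

\begin{theorem}[\cite{BLW22}; \cite{BCLW19}]\label{thm:line}
Fix $k\ge2$, and let $g\colon[n]\to\R$ be $\eps$-far from $(12\dots k)$-free. A $k$-pattern of $g$ can be found with probability at least $9/10$ using $\poly(1/\eps)\cdot\log n$ adaptive queries, or using $\poly(1/\eps)\cdot(\log n)^{\lfloor\log k\rfloor}$ non-adaptive queries.
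\end{theorem}

\section{Structural Result}\label{sec:structure}

Fix $f\colon[n]^d\to\R\cup\{\bot\}$, a number $\eps\in(0,1]$ and an integer $r\ge1$. Throughout Sections~\ref{sec:structure} and~\ref{sec:algorithm}, we use the parameters
\begin{gather*}
R=dr+1,\qquad \mu=\frac{\eps}{2k^2},\qquad \eta=\frac{\mu}{32dRk^{2d}},\qquad
\delta_t=\Big(\frac\eta4\Big)^{2d}\Big(\frac{\eta^3}{32d}\Big)^t,\\
\delta=\delta_{dr},\qquad a=\Big\lceil\log\frac{16d(L+1)k^d}{\delta}\Big\rceil,\qquad b=\lfloor L^{1/r}\rfloor+1.
\end{gather*}
Note that $\delta\le\eta^2$ and $b^r>L$. For fixed $\eps$ and $r$, the numbers $\eta$ and $\delta$ are constants and $a=O(\log 2L)$.

\subsection{Colors and cores}

In each $c$-line choose a maximal disjoint family of $k$-patterns. Let $E_c$ be the set of points used by these families. Direction $c$ is \emph{rich} if $|E_c|\ge\eta N$.

For a non-erased point $x\notin E_c$, let $\kappa_c(x)$ be the length of the longest pattern that ends at $x$, lies in the $c$-line of $x$, and avoids $E_c$. By maximality, $1\le\kappa_c(x)\le k-1$. A non-erased point outside $\bigcup_cE_c$ is \emph{colored}, and its \emph{color} is $(\kappa_1(x),\dots,\kappa_d(x))$. There are fewer than $k^d$ colors. Since $\kappa_c$ strictly increases along an increasing pair in a $c$-line,
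\begin{equation}\label{eq:color}
f(x+ue_c)\le f(x)\quad\text{whenever $u\ge0$ and $x$, $x+ue_c$ have the same color.}
\end{equation}

\begin{definition}
The \emph{core} of $A\subseteq[n]^d$ consists of the points $x\in A$ with the following property. For every direction $c$ and every integer $1\le w\le n$, each of the two segments $\{x+ue_c:u\in[w]\}$ and $\{x-ue_c:u\in[w]\}$ contains at least $\eta w$ points of $A$. We write $A^{(0)}=A$ and $A^{(m+1)}=\core(A^{(m)})$.
\end{definition}

\begin{lemma}\label{lem:core}
Every $A\subseteq[n]^d$ satisfies $|A\setminus A^{(m)}|\le4dm\eta N$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. Fix a line, and consider the points of $A$ on it that fail the condition in the positive direction. Repeatedly take the first such point not yet covered, and cover it by a segment witnessing its failure. These segments are disjoint and have total length at most $2n$. They therefore contain at most $2\eta n$ points of $A$. Now sum over all lines and both orientations.
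\end{proof}

\subsection{Reach}

\begin{definition}
For a colored point $x$ and a threshold $\theta<f(x)$, the \emph{reach} in direction $c$ is
\[
\rho_c(x,\theta)=1+\max\{u\ge0: x+ue_c\text{ has the color of $x$, and }f(x+ue_c)>\theta\}.
\]
\end{definition}

Thus $1\le\rho_c(x,\theta)\le n$. By \eqref{eq:color}, a point $x+ue_c$ of the same color as $x$ has value in $(\theta,f(x)]$ if $0\le u<\rho_c(x,\theta)$. Its value is at most $\theta$ if $u\ge\rho_c(x,\theta)$.

The algorithm cannot see colors. It can, however, estimate the densities
\[
H_{c,i}(x,\theta)=2^{-i}\,\big|\{u\in[2^i]:\theta<f(x+ue_c)\le f(x)\}\big|,\qquad i\in\{0,\dots,L\}.
\]
Points of other colors might keep this density high far beyond the reach. Call a colored point $x$ \emph{misleading} if, for some $c$, $i$ and $\theta<f(x)$,
\[
H_{c,i}(x,\theta)\ge\eta/4\qquad\text{and}\qquad\rho_c(x,\theta)\le2^{i-a}.
\]

\begin{lemma}\label{lem:misleading}
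At most $\eta N$ points are misleading.
\end{lemma}

\begin{proof}
Fix $c$, $i$, a color and a $c$-line. We may assume $i\ge a$, and we put $w=2^{i-a}$. Cover the line by consecutive windows of length $2^i$, of total length at most $2n$. Consider the points of the fixed color in one window that are misleading for this $c$ and $i$.

Select $x^1,x^2,\dots$ among them greedily from left to right, each at distance at least $w$ from the previous one. Let $\theta_t$ be a witnessing threshold for $x^t$. As $\rho_c(x^t,\theta_t)\le w$, we have $f(x^{t+1})\le\theta_t$. So the intervals $(\theta_t,f(x^t)]$ are pairwise disjoint.

Each of these intervals contains the values of at least $\eta2^i/4$ points from this window and the next. Hence at most $8/\eta$ points are selected, and the window has at most $8w/\eta$ of the points under consideration. Summing over all choices gives at most $16d(L+1)k^d2^{-a}N/\eta\le\delta N/\eta\le\eta N$ points.
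\end{proof}

\subsection{The structural dichotomy theorem}

The next definition describes a point with many possible predecessors in a set $A$. We require that the scale of these predecessors can be recovered, up to a small guess, from their values and the $d$ lines through the point.

\begin{definition}\label{def:sees}
A non-erased point $x$ \emph{sees} a set $A$ if there exist a scale $s$, a vector $j\in[r]^d$ and a set $D\subseteq A\cap(x-B_s)$ such that the following hold.
\begin{enumerate}
\item $|D|\ge\delta|B_s|/2$, and $b^{j_c}$ divides $s_c$ for every $c$.
\item Every $y\in D$ has $f(y)<f(x)$ and satisfies, for every $c$,
\begin{align}
H_{c,i}(x,f(y))&\ge\eta&&\text{for some }i\ge s_c-a,\label{eq:high}\\
H_{c,i}(x,f(y))&<\eta/4&&\text{for all }i\ge s_c+b^{j_c+1}+a.\label{eq:low}
\end{align}
\end{enumerate}
Here $i$ ranges over $\{0,\dots,L\}$. Let $A_1$ be the set of non-erased points, and let $A_{t+1}$ be the set of points that see $A_t$.
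\end{definition}

\begin{theorem}[Main structural result]\label{thm:structure}
If $f$ is $\eps$-far from $(12\dots k)$-free, then some direction is rich or $|A_k|\ge\eps N/(2k)$.
\end{theorem}

The theorem rests on the following lemma, in which $A$ and $A'$ are arbitrary.

\begin{lemma}\label{lem:pairs}
Suppose that no direction is rich. If $A\times A'$ contains at least $\mu N$ disjoint increasing pairs, then some point of $A'$ sees $A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure} assuming Lemma~\ref{lem:pairs}]
Assume that no direction is rich. By Observation~\ref{obs:disjoint}, there are at least $\eps N/k$ disjoint patterns $(z^1,\dots,z^k)$. All of them have $z^1\in A_1$. For each $t<k$, apply the lemma with $A=A_t$ and $A'=[n]^d\setminus A_{t+1}$. It shows that fewer than $\mu N$ of the patterns have $z^t\in A_t$ and $z^{t+1}\notin A_{t+1}$. So at least $\eps N/k-k\mu N=\eps N/(2k)$ of them end in $A_k$.
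\end{proof}

\subsection{Proof of Lemma~\ref{lem:pairs}}

Discard every pair that contains an uncolored or misleading point. By Lemma~\ref{lem:misleading} and the absence of rich directions, this removes at most $(d+1)\eta N\le\mu N/2$ pairs. Among the rest, keep those with the most common ordered pair of colors. At least $\mu N/(2k^{2d})=16dR\eta N$ pairs remain.

Let $Y\subseteq A$ be the set of their first points and $X\subseteq A'$ the set of their second points. Each of $Y$ and $X$ has a single color. By Lemma~\ref{lem:core}, passing to $Y^{(R)}$ and $X^{(R)}$ destroys at most $8dR\eta N$ pairs. Hence there is an increasing pair $(y^0,x^0)\in Y^{(R)}\times X^{(R)}$.

For a box $J$, let $\Pi_m(J)$ be the set of \emph{all} increasing pairs in $(Y^{(m)}\cap J)\times(X^{(m)}\cap J)$. We first find a box in which such pairs are dense, and then show how to stretch it.

\begin{lemma}\label{lem:start}
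There is a box $J$ with $|\Pi_{R-d}(J)|\ge\delta_0|J|^2$.
\end{lemma}

\begin{proof}
Put $g_c=x^0_c-y^0_c$ and $w_c=\lfloor g_c/2\rfloor+1$. Let $2^{s_c}$ be the least power of two exceeding $g_c$, so that $2^{s_c}\le4w_c$ and $s_c\le L$. Set $J=y^0+B_s$.

Apply the definition of a core successively in directions $1,\dots,d$, starting from $y^0$. This gives at least $\prod_c(\eta w_c)$ points of $Y^{(R-d)}$ in $y^0+\prod_c[w_c]$. Each is reached by forward steps along lines between points of one color, so its value is at most $f(y^0)$ by \eqref{eq:color}.

Backward steps from $x^0$ similarly give at least $\prod_c(\eta w_c)$ points of $X^{(R-d)}$ in $x^0-\prod_c[w_c]$, all with value at least $f(x^0)$. Both sets lie in $J$. Since $2(w_c-1)\le g_c$, every point of the first set is below every point of the second. We obtain at least $(\eta/4)^{2d}|J|^2$ increasing pairs.
\end{proof}

\begin{lemma}\label{lem:stretch}
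Let $J$ be a box of scale $s$, let $m\ge1$ and $\beta>0$, and let $i>s_c$ be an integer. Suppose that at least $\beta|J|^2$ pairs $(y,x)\in\Pi_m(J)$ satisfy $\rho_c(x,f(y))\ge2^i$. Then $i\le L$, and the box $J'$ obtained by extending $J$ forward to length $2^i$ in direction $c$ satisfies
\[
|\Pi_{m-1}(J')|\ge\beta\eta^3|J'|^2/8.
\]
\end{lemma}

\begin{proof}
We have $2^i\le n$, since reaches are at most $n$. Put $W=2^{i-1}\ge2^{s_c}$, and fix one of the given pairs $(y,x)$. Suppose that $0\le u\le v<W$ and
\[
y'=y+ue_c\in Y^{(m-1)},\qquad x'=x+ve_c\in X^{(m-1)}.
\]
Then $y'\preceq x'$, and both points lie in $J'$. Also $f(y')\le f(y)<f(x')$, by \eqref{eq:color} and the bound on the reach. So $(y',x')\in\Pi_{m-1}(J')$.

As $x\in\core(X^{(m-1)})$, there are at least $\eta W$ choices of $v$. The $t$-th smallest has $v+1\ge t$, and so it allows at least $\eta t$ choices of $u$, because $y\in\core(Y^{(m-1)})$. This gives at least $\eta^3W^2/2=\eta^34^i/8$ pairs with $y'$ on the $c$-line of $y$ and $x'$ on the $c$-line of $x$.

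An ordered pair of $c$-lines carries at most $4^{s_c}$ pairs from $J\times J$. The count above therefore applies to at least $\beta|J|^2/4^{s_c}$ different ordered pairs of lines. Finally, $|J'|^2=4^{i-s_c}|J|^2$.
\end{proof}

\paragraph{The stretching process.}
Start with the box from Lemma~\ref{lem:start} and with $j=(0,\dots,0)$. After $t$ steps we will have a box $J$ of scale $s$ such that $b^{j_c}$ divides $s_c$ for every $c$, and such that $\Pi=\Pi_{R-d-t}(J)$ has size at least $\delta_t|J|^2$.

Let $s_c^+$ be the least multiple of $b^{j_c+1}$ exceeding $s_c$. Call $(y,x)\in\Pi$ \emph{$c$-long} if $\rho_c(x,f(y))\ge2^{s_c^+}$. If for some $c$ at least $|\Pi|/(4d)$ pairs are $c$-long, apply Lemma~\ref{lem:stretch} with $i=s_c^+$ and increase $j_c$ by one. This preserves both invariants.

After such a step, $b^{j_c}\le s_c\le L<b^r$, so $j_c\le r-1$. The process therefore stops after $t\le d(r-1)$ steps. In particular, $R-d-t\ge1$ throughout, and $|\Pi|\ge\delta|J|^2$ at the end.

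\paragraph{Reaches in the final box.}
Call $(y,x)\in\Pi$ \emph{$c$-short} if $\rho_c(x,f(y))\le2^{s_c-a}$. Fix $y$ and a $c$-line. Since $X$ has one color, the sum $x_c+\rho_c(x,f(y))$ is the same for all $x\in X$ on this line with $f(x)>f(y)$. Their reaches are thus distinct positive integers, and at most $2^{s_c-a}$ of them give a $c$-short pair. There are at most $|J|$ choices of $y$ and $|J|/2^{s_c}$ choices of the line. So the number of $c$-short pairs is at most $2^{-a}|J|^2\le|\Pi|/(4d)$.

It follows that at least half of the pairs in $\Pi$ are neither long nor short in any direction. By averaging, there are a point $x\in\core(X)$ and a set $D\subseteq Y\cap(x-B_s)$ with $|D|\ge\delta|B_s|/2$ such that every $y\in D$ has $f(y)<f(x)$ and
\[
2^{s_c-a}<\rho_c(x,f(y))<2^{s_c+b^{j_c+1}}\qquad\text{for every }c.
\]

Fix $y\in D$ and $c$, and write $\rho=\rho_c(x,f(y))$. Take $i=\lfloor\log\rho\rfloor\ge s_c-a$. At least $\eta2^i$ of the points $x+ue_c$ with $u\in[2^i]$ lie in $X$, and their values are in $(f(y),f(x)]$. This gives \eqref{eq:high}. If instead $i\ge s_c+b^{j_c+1}+a$, then $\rho\le2^{i-a}$, and \eqref{eq:low} holds because $x$ is not misleading. Thus $x\in A'$ sees $A$, which proves Lemma~\ref{lem:pairs}.\qed

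\section{The Algorithm}\label{sec:algorithm}

\subsection{High-level plan}

We prove the following quantitative form of Theorem~\ref{thm:adaptive}.

\begin{theorem}\label{thm:ub}
Fix $k\ge2$ and $d\ge1$. For every integer $r\ge1$ there is an algorithm that, with probability at least $9/10$, finds a $k$-pattern in any $f\colon[n]^d\to\R\cup\{\bot\}$ that is $\eps$-far from $(12\dots k)$-free. Its query complexity is
\[
(2r/\eps)^{O(r)}\cdot L^{1+d(k-1)/r}\cdot(\log2L)^{O(1)},
\]
with implicit constants independent of $r$.
\end{theorem}

The two bounds in Theorem~\ref{thm:adaptive} follow by taking $r=\lceil dk/\gamma\rceil$ and, for large $n$, $r=\lceil\sqrt{\log L/\log\log L}\,\rceil$. We use one procedure for each outcome of Theorem~\ref{thm:structure}.

\begin{lemma}[Case 1]\label{lem:case1}
If some direction is rich, then a $k$-pattern can be found with probability at least $9/10$ using $\poly(1/\eta)\cdot L$ adaptive queries, or $\poly(1/\eta)\cdot L^{\lfloor\log(k+1)\rfloor}$ non-adaptive queries.
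\end{lemma}

\begin{lemma}[Case 2]\label{lem:case2}
Let $p=\frac\delta4\big(r(2a+2b+1)\big)^{-d}$. For $1\le t\le k$ there is a procedure $\Walk(x,t)$ that makes $O(\eta^{-2}L\log2L)$ queries and, if $x\in A_t$, returns a $t$-pattern ending at $x$ with probability at least $(p/k)^{t-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ub} assuming Lemmas~\ref{lem:case1} and~\ref{lem:case2}]
Run the adaptive procedure of Lemma~\ref{lem:case1}. Then run $\Walk(x,k)$ from $\lceil(6k/\eps)(k/p)^{k-1}\rceil$ independent uniform points $x$. By Theorem~\ref{thm:structure}, one of the two stages succeeds with probability at least $9/10$. The query bound follows from $1/\eta=O(r/\eps)$, $1/\delta=(2r/\eps)^{O(r)}$, $a=O(\log2L+r\log(2r/\eps))$ and $b\le2L^{1/r}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:case1}: an algorithm for rich directions}

Given a line, define a sequence $g$ of length $2n$ as follows. Its first $n$ entries equal $-2$. They are followed by $\arctan f(x)$ for the points $x$ of the line in order, with $-2$ in place of each erased entry. The last $k$ entries of any $(k+1)$-pattern of $g$ give a $k$-pattern of $f$. Conversely, disjoint $k$-patterns in the line extend to disjoint $(k+1)$-patterns of $g$.

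If direction $c$ is rich, then at least an $\eta/2$ fraction of the $c$-lines contain at least $\eta n/2$ points of $E_c$. For such a line, $g$ has at least $\eta n/(2k)$ disjoint $(k+1)$-patterns, so it is $\eta/(4k)$-far from having none. Apply Theorem~\ref{thm:line}, with pattern length $k+1$, to $O(1/\eta)$ random lines in each direction, stopping each run at its query bound.\qed

\subsection{Proof of Lemma~\ref{lem:case2}: an algorithm using growing suffixes}

The following subroutine lists possible predecessors of a point. All of its random choices are independent.

\begin{framed}
\noindent Subroutine $\Cand(x)$

\smallskip
\noindent\textbf{Input:} A non-erased point $x$.\\
\textbf{Output:} A set $\Lambda$ of points below $x$.
\begin{enumerate}
\item For each direction $c$ and each $i\in\{0,\dots,L\}$, query $x+ue_c$ for $T=\lceil8\eta^{-2}\ln(4d(L+1))\rceil$ uniform values $u\in[2^i]$. For $\theta<f(x)$, let $\widehat H_{c,i}(\theta)$ be the fraction of these answers that lie in $(\theta,f(x)]$. Set
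\[
\sigma_c(\theta)=\max\{i:\widehat H_{c,i}(\theta)\ge\eta/2\}.
\]
\item Choose $\ell\in[r]^d$ and $z\in\{-a-b,\dots,a+b\}^d$ uniformly. Define the vector $G(\theta)$ by
\[
G_c(\theta)=b^{\ell_c}\big(\lfloor\sigma_c(\theta)/b^{\ell_c}\rfloor+z_c\big).
\]
\item Choose $\xi\in[0,1)^d$ uniformly. For every scale $s$, define
\[
y(s)=x-\big(\lfloor\xi_12^{s_1}\rfloor,\dots,\lfloor\xi_d2^{s_d}\rfloor\big).
\]
\item For every scale $s$ in the range of $G$, query $y(s)$. Put it in $\Lambda$ if $f(y(s))<f(x)$ and $G(f(y(s)))=s$. Return $\Lambda$.
\end{enumerate}
\end{framed}

The maximum in Step 1 exists because $\widehat H_{c,0}(\theta)=1$. Each $\sigma_c$ is a non-increasing function of $\theta$ with values in $\{0,\dots,L\}$, and it is determined by the answers in Step 1. Hence $G$ is non-increasing in every coordinate, and its range is a chain of at most $dL+1$ vectors. The subroutine makes $O(LT)$ queries.

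\begin{lemma}[Growing suffix]\label{lem:suffix}
In every execution, the points of $\Lambda$, suitably ordered and followed by $x$, form a pattern.
\end{lemma}

\begin{proof}
Every $y\in\Lambda$ satisfies $y\preceq x$ and $f(y)<f(x)$. Consider two points $y(s)$ and $y(s')$ kept for different scales. The range of $G$ is a chain, so we may assume $s\preceq s'$. The same $\xi$ is used at all scales, which gives $y(s')\preceq y(s)$. If $f(y(s'))\ge f(y(s))$, then applying $G$ gives $s'\preceq s$, a contradiction. So $(y(s'),y(s))$ is an increasing pair.
\end{proof}

\begin{lemma}\label{lem:hit}
If $x$ sees $A$, then $\Pr[\Lambda\cap A\ne\emptyset]\ge p$.
\end{lemma}

\begin{proof}
Take $s$, $j$ and $D$ from Definition~\ref{def:sees}. The point $y(s)$ depends only on $\xi$ and is uniform in $x-B_s$. It lies in $D$ with probability at least $\delta/2$. Condition on such a $\xi$, and put $\theta=f(y(s))$.

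By Hoeffding's inequality and a union bound, with probability at least $1/2$ we have $|\widehat H_{c,i}(\theta)-H_{c,i}(x,\theta)|\le\eta/4$ for all $c$ and $i$. Condition on such samples as well. Then \eqref{eq:high} and \eqref{eq:low} imply
\[
-a\le\sigma_c(\theta)-s_c<b^{j_c+1}+a\qquad\text{for every }c.
\]
So $z_c^*=-\lfloor(\sigma_c(\theta)-s_c)/b^{j_c}\rfloor$ has absolute value at most $a+b$. With probability $(r(2a+2b+1))^{-d}$, Step 2 chooses $\ell=j$ and $z=z^*$. Since $b^{j_c}$ divides $s_c$, we then have $G(\theta)=s$. Thus $y(s)\in A$ is both queried and kept.
\end{proof}

\begin{framed}
\noindent Subroutine $\Walk(x,t)$

\smallskip
\noindent\textbf{Input:} A point $x$ and an integer $1\le t\le k$.\\
\textbf{Output:} A $t$-pattern ending at $x$, or \textsf{fail}.
\begin{enumerate}
\item Query $x$. If it is erased, fail. If $t=1$, return $(x)$.
\item Let $\Lambda=\Cand(x)$. If $\Lambda$ is empty, fail.
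\item If $|\Lambda|\ge t-1$, return $t-1$ of its points in increasing order, followed by $x$.
\item Otherwise choose $y\in\Lambda$ uniformly and run $\Walk(y,t-1)$. If it returns a pattern, append $x$ and return the result. If not, fail.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:case2}]
Every output is a pattern by Lemma~\ref{lem:suffix}, and there are fewer than $k$ calls to $\Cand$. We prove the probability bound by induction on $t$, the case $t=1$ being immediate.

Let $x\in A_t$ with $t\ge2$. By Lemma~\ref{lem:hit}, $\Lambda$ meets $A_{t-1}$ with probability at least $p$. In that event, either Step 3 succeeds, or $|\Lambda|<k$ and Step 4 chooses a point of $A_{t-1}$ with probability at least $1/k$. The recursive call then succeeds with probability at least $(p/k)^{t-2}$.
\end{proof}

\subsection{A non-adaptive algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:nonadaptive}]
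Take $r=1$. If some direction is rich, the non-adaptive procedure of Lemma~\ref{lem:case1} suffices, since $\lfloor\log(k+1)\rfloor\le k-1$.

For the other case, start at a uniform point and take $k-1$ steps. A step from $x$ chooses a uniform scale $s$ and moves to a uniform point of $x-B_s$. Query all $k$ points; their locations do not depend on $f$. If $x\in A_{t+1}$, a step reaches a point of $A_t$ with a smaller value with probability at least $p_0=\delta/(2(L+1)^d)$. By Theorem~\ref{thm:structure}, the $k$ points form a pattern with probability at least $\eps p_0^{k-1}/(2k)$. Hence $\poly(1/\eps)\cdot L^{d(k-1)}$ repetitions suffice. The algorithm runs both procedures.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We now prove the lower bound in Theorem~\ref{thm:nonadaptive}. By Yao's principle, it is enough to give a distribution on far functions under which every small fixed set of queries is unlikely to contain a $k$-pattern. Let $n$ be large, and put
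\[
h=\lfloor\log(k-1)\rfloor,\qquad t=k-2^h\ge1,\qquad \lambda=\Big\lfloor\frac{\log(n/k)}h\Big\rfloor,\qquad m=2^{\lambda h}.
\]

\subsection{The construction}

Let $C=tm\,e_1+[m]^d\subseteq[n]^d$. We describe each point of $C$ by its $d$ local coordinates in $[m]$, written with $\lambda h$ bits. Divide the bit positions into $h$ consecutive groups of size $\lambda$, with group $1$ the most significant. Independently for each coordinate $c$ and each $1\le j\le h$, choose a uniform \emph{hidden position} $i_{c,j}$ in group $j$.

A point $x\in C$ is \emph{active} if, for every $j$, the bit of $x_c$ in position $i_{c,j}$ is the same for all $c$. Denote this bit by $\beta_j(x)$. The hidden positions cut the other bits of each coordinate into $h+1$ segments, numbered $0,\dots,h$ from the most significant. Let $U_j(x)$ be the sum over $c$ of the integers written in segment $j$, where an empty segment counts as zero. The \emph{key} of an active point is
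\[
\big(-U_0(x),\ \beta_1(x),\ -U_1(x),\ \dots,\ \beta_h(x),\ -U_h(x)\big).
\]

Define $f$ as follows. An active point receives the rank of its key in lexicographic order, which is a positive integer. For $0\le u<t$, every point of the grid with first coordinate in $[um,(u+1)m)$ receives the value $u-t$. All remaining points receive $-t$.

\begin{lemma}\label{lem:far}
For every choice of hidden positions, $f$ is $k^{-3d}$-far from $(12\dots k)$-free.
\end{lemma}

\begin{proof}
Fix all the non-hidden bits, which can be done in $(m/2^h)^d$ ways. The $2^h$ active points with these bits, listed in lexicographic order of $\beta$, form a pattern. If $x$ is its first point, prepend $x-tm\,e_1,\dots,x-m\,e_1$. The resulting $k$-patterns are disjoint. Their number is at least $k^{-3d}N$, because $m\ge n/(k2^h)$ and $2^h\le k$.
\end{proof}

\begin{lemma}\label{lem:shape}
Every $k$-pattern of $f$ contains, for each $\beta\in\{0,1\}^h$, an active point $x^\beta$ whose hidden bits are $\beta$. If $\beta$ and $\beta'$ first differ in entry $j$, then for every $c$ the most significant bit in which $x^\beta_c$ and $x^{\beta'}_c$ differ is $i_{c,j}$.
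\end{lemma}

\begin{proof}
Let $(x,y)$ be an increasing pair of active points. Read the segments and hidden bits in the order in which they appear in the key, and stop at the first one where $x$ and $y$ differ in some coordinate. All earlier bits agree, and $x\preceq y$. So in every coordinate, this part of $x$ is at most the corresponding part of $y$.

If the part is segment $j$, then $U_j(x)<U_j(y)$, which gives $f(x)>f(y)$. It must therefore be a hidden bit, with $\beta_j(x)=0$ and $\beta_j(y)=1$. Thus the vectors $\beta$ strictly increase in lexicographic order along a pattern, and the first differences are as claimed. Inactive points take only $t$ values, so a $k$-pattern has at least $k-t=2^h$ active points.
\end{proof}

\subsection{Light positions and the lower bound}

Fix a set of $q\ge2$ queries, and let $Q$ be its intersection with $C$. For $x\in Q$, a coordinate $c$ and a bit position $i$, consider the points $y\in Q$ such that $y_c$ and $x_c$ agree in all positions more significant than $i$. We call $(c,i)$ \emph{light} for $x$ if at most half of these points also agree with $x_c$ in position $i$.

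This notion depends only on $Q$. Each light position at least halves a set that contains $x$. So $x$ has at most $\log q$ light positions in each coordinate.

\begin{lemma}\label{lem:light}
If the queries contain a $k$-pattern, then at least $g=\lceil d/2\rceil h$ of the pairs $(c,i_{c,j})$ are light for a single point of $Q$.
\end{lemma}

\begin{proof}
Take the points $x^\beta$ from Lemma~\ref{lem:shape}. We choose $\beta$ one entry at a time. Given $\beta_1,\dots,\beta_{j-1}$, all the points with this prefix agree above position $i_{c,j}$ in each coordinate $c$. For each $c$, at least one of the two values of $\beta_j$ therefore makes $(c,i_{c,j})$ light for all points with the extended prefix. One value does so for at least $\lceil d/2\rceil$ coordinates, and we choose it. The final point $x^\beta$ has the required property.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:nonadaptive}]
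Fix $x\in Q$. The $dh$ events that $(c,i_{c,j})$ is light for $x$ are independent, and each has probability at most $(\log q)/\lambda$. By Lemma~\ref{lem:light} and a union bound, the queries contain a $k$-pattern with probability at most
\[
q\cdot2^{dh}\Big(\frac{\log q}{\lambda}\Big)^g.
\]
If this is at least $9/10$, then either $q\ge\lambda^g$, or $\log q\le g\log\lambda$ and hence $q=\Omega((\lambda/\log\lambda)^g)$. Since $\lambda=\Theta(\log n)$, and every function in the distribution is far by Lemma~\ref{lem:far}, the bound follows.
\end{proof}

\end{document}
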